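\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem*{Th*}{Theorem}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\K{\mathbb K}
\newcommand\cH{\mathcal H}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Prim{Prim}

\begin{document}


\title[Weights and Index Maps]{Weights, Index Maps and the Isomorphism Problem\\ for C$^*$-Algebras of Metabelian Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the C$^*$-algebras of the Lie groups $V\rtimes A$, where a vector group $A$ of any dimension acts completely reducibly on a real vector space $V$. These groups need not be exponential, or even of type~I. Once the fixed vectors have been absorbed into $A$, two such C$^*$-algebras are Morita equivalent if and only if they are isomorphic, if and only if the actions are topologically conjugate up to a linear change of parameters. We give a complete invariant in terms of the weights. The primitive ideal space determines a finite system of coset partitions of the space of characters, and the index maps of Wiener--Hopf subquotients orient the lines in this system. An averaging argument then turns any Morita equivalence into a linear map. In contrast with the one-parameter case, exponential groups in this class give rise to continuous moduli of C$^*$-algebras. The primitive ideal space alone is not a complete invariant.
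\end{abstract}

\maketitle

\section*{INTRODUCTION}

\noindent
The simplest non-Abelian connected Lie group is the $ax+b$ group. Its C$^*$-algebra is the crossed product of $C_0(\R)$ by the flow of dilations. Restricting to a closed half-line and taking logarithms, one obtains the \emph{Wiener--Hopf extension} in the form
\[
0\longrightarrow\K\longrightarrow C_0([-\infty,\infty))\rtimes\R\longrightarrow C^*(\R)=C_0(\R)\longrightarrow0\ ,\tag{$*$}
\]
where $\R$ acts by translation and fixes $-\infty$. The middle term has trivial $K$-theory, so the \emph{index map} $K_1(C_0(\R))\to K_0(\K)=\Z$ is an isomorphism \cite{connes,rieffel}.

Diep \cite{diep} and Rosenberg \cite{rosenberg} used such indices to describe the C$^*$-algebras of solvable groups of low dimension. It turned out that many different groups share one C$^*$-algebra. For instance, the simply connected Lie groups of dimension three give rise to finitely many C$^*$-algebras only \cite{rosenberg}. The \emph{isomorphism problem} asks which Lie groups have isomorphic C$^*$-algebras. For one-parameter groups of dilations, the answer is known; see Wang \cite{wang} and Lin--Ludwig \cite{lin-ludwig}.

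\begin{Th*}
Let $D$ be a real diagonal matrix with $n_+$ positive, $n_-$ negative and $n_0$ vanishing eigenvalues. Then $n_0$ and the unordered pair $\{n_+,n_-\}$ form a complete isomorphism invariant for the C$^*$-algebras of the groups $\R^n\rtimes_D\R$.
\end{Th*}

\noindent
Further results on one-parameter groups may be found in \cite{bb-linear}, and the nilpotent case of the problem is studied in \cite{bb-iso}. For actions of several parameters, no classification has to our knowledge been available, even if the action is real and diagonal. We shall give one for all completely reducible actions.

\medskip\noindent
Thus, let $G=V\rtimes A$, where $V$ and $A$ are real vector spaces of finite dimension and $A$ acts on $V$ by a continuous, completely reducible linear representation. The fixed vectors form a direct factor of $G$, which can be made part of $A$. Hence we may and \emph{will always assume that no non-zero vector is fixed by $A$}. The Fourier transform gives
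\[
C^*(G)=C_0(W)\rtimes A\ ,\quad\text{where}\quad W=V^*\ .
\]
Decompose $W=\bigoplus_{j\in J}W_j$ into irreducible summands. Each $W_j$ is a copy of $\R$ or $\C$, and
\[
a\cdot x=e^{\mu_j(a)+2\pi i\nu_j(a)}x\quad\text{for all }a\in A\,,\ x\in W_j\ ,
\]
where $\mu_j,\nu_j\in A^*$ are not both zero, and $\nu_j=0$ if $W_j=\R$.

By a \emph{ray} we mean a set $r=\R_{>0}\,\mu\subset A^*$. We admit $\mu=0$, and then write $r=0$. Put
\[
A_r=\ker\mu\quad\text{and}\quad W_r=\bigoplus_{\mu_j\in r}W_j\ .
\]
The group $A_r$ acts on $W_r$ by rotations. The objects attached to a second group $G'$ of the same kind will carry a prime.

\begin{MainTh}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $C^*(G)$ and $C^*(G')$ are isomorphic.
\item[(ii)] $C^*(G)$ and $C^*(G')$ are Morita equivalent.
\item[(iii)] There are a linear isomorphism $\lambda:A\to A'$ and a homeomorphism $h:W\to W'$ such that $h(a\cdot x)=\lambda(a)\cdot h(x)$ for all $a\in A$, $x\in W$.
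\item[(iv)] There is a linear identification of $A$ with $A'$ under which $W_r$ and $W'_r$ are isomorphic $A_r$-modules, for every ray $r$, including $r=0$.
\end{enumerate}
\end{MainTh}

In other words, the following changes of the weights leave the C$^*$-algebra unaffected, and no others do. One may permute the summands, apply a linear automorphism of $A$, multiply any $\mu_j$ by a positive number, and replace any $\nu_j$ by $\pm\nu_j+c\mu_j$ with $c\in\R$. Here, a complex summand with $\nu_j=0$ counts as two real ones.

For $\dim A=1$, the equivalence of (iii) and (iv) is the semisimple case of the classification of linear flows due to Kuiper \cite{kuiper} and Ladis \cite{ladis}. The passage from (iv) to (i) follows the method which is familiar from the one-parameter case \cite{rosenberg,wang}. The substance of the Theorem is the implication from (ii) to (iv). Its conclusion is much more rigid in higher rank: four real weights in a plane have a cross ratio, and the C$^*$-algebra remembers it.

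The proof runs as follows. We locate the space $A^*$ of characters in the primitive ideal space by counting limit sets in the sense of Fell \cite{fell}. A Morita equivalence then induces a homeomorphism $A^*\to A'^*$ which respects the cosets of finitely many closed subgroups. This map need not be affine, but its convolution with a box spline has a derivative with the properties we require. What remains is to tell a ray from its opposite. The topology does not suffice for this, as we show by an example, and we use the index map of $(*)$ instead. Connecting maps between subquotients have been used in a similar way by Alldridge \cite{alldridge}, to recover the face lattice of a polyhedral cone from its Wiener--Hopf algebra.

Apart from the extension in Remark~\ref{rem:jordan}, we do not treat actions with Jordan blocks, and we compare groups only within the class just described.

\section{STRUCTURE OF THE GROUP C$^*$-ALGEBRA}

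\noindent
In this section, we recall the description of the primitive ideal space $P$ of $B=C_0(W)\rtimes A$, and single out some subsets which will be needed later. For a locally closed set $Y\subset P$, we denote the corresponding subquotient of $B$ by $B(Y)$. We put $k=\dim A$, and give $W$ the Euclidean norm for which the standard spaces $W_j=\R,\C$ are mutually orthogonal.

\subsection{The Primitive Ideal Space}

Identify $\xi\in A^*$ with the character $e^{2\pi i\xi}$ of $A$. For $x\in W$, let $S_x\subset A$ be the stabiliser and $\supp x=\{j\in J\mid x_j\neq0\}$ the \emph{support}. For $j\in J$ and $I\subset J$, define closed subgroups of $A^*$ by
\[
H_j=\R\mu_j+\Z\nu_j\quad\text{and}\quad H(I)=\overline{\textstyle\sum_{j\in I}H_j}\ .
\]
Then $S_x$ consists of the $a$ such that $\mu_j(a)=0$ and $\nu_j(a)\in\Z$ for all $j\in\supp x$. Hence, its annihilator is $H(x):=H(\supp x)$. Let
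\[
\cH=\{H(I)\mid I\subset J\}\ .
\]
This finite set contains $H(\varnothing)=0$, and $H(I)\neq0$ whenever $I\neq\varnothing$.

The following theorem holds for any action of a second countable locally compact Abelian group on a second countable locally compact space.

\begin{Th*}[Williams {\cite[Theorem 5.3]{williams}}, {\cite[Theorem 8.39, Remark 8.40]{williams-book}}]
Let $[x,\xi]$ be the kernel of the representation of $B$ induced from the evaluation at $x$ and the character $\xi|_{S_x}$. Then
\[
q:W\times A^*\to P:(x,\xi)\mapsto[x,\xi]
\]
is a continuous open surjection, and $[x,\xi]=[y,\eta]$ if and only if $\overline{Ax}=\overline{Ay}$ and $\xi-\eta\in H(x)$.
\end{Th*}

Points with the same orbit closure have the same support, so we may speak of the support of a point of $P$. Since $q$ is open, $P$ is first countable. For the same reason, any sequence converging to $[x,\xi]$ can be lifted to a sequence converging to $(x,\xi)$, and the restriction of $q$ to a saturated subset is open onto its image. Moreover, $q^{-1}$ commutes with closures, so that
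\begin{equation}\label{eq:closure}
q^{-1}\bigl(\overline{\{[x,\xi]\}}\bigr)=\overline{Ax}\times(\xi+H(x))\ .
\end{equation}
The dual action of $A^*$ on $B$ induces the translations in the variable $\xi$.

The set $C=q(0\times A^*)$ of \emph{characters} is closed and consists of closed points. We identify it with $A^*$, so that $B(C)=C_0(A^*)$.

\subsection{Elementary Strata}

Call a closed subgroup $H\subset A^*$ \emph{elementary} if it is isomorphic to $\Z$, $\R$ or $\R\times\Z$. Every $H_j$ is elementary. We denote the identity component of $H$ by $H^\circ$.

A pair $(r,H)$ will be called \emph{admissible} if $H\in\cH$ is elementary and the ray $r$ spans $H^\circ$. In particular, $r=0$ if and only if $H$ is discrete. For an admissible pair, let
\begin{gather*}
I(r,H)=\{j\in J\mid\mu_j\in r\,,\ H_j\subset H\}\ ,\qquad W(r,H)=\bigoplus_{j\in I(r,H)}W_j\ ,\\
Q(r,H)=q\bigl((W(r,H)\setminus0)\times A^*\bigr)\ .
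\end{gather*}

\begin{Prop}\label{prop:dim}
Suppose that $I=I(r,H)$ is not empty. Then $Q(r,H)$ has a dense open subset which is a manifold of dimension $\dim W(r,H)+k-\delta$, where
\[
\delta=\begin{cases}1&\text{if }r=0\ ,\\2&\text{if $r\neq0$ and $H(I)$ is connected}\ ,\\3&\text{if $r\neq0$ and $H(I)$ is not connected}\ .\end{cases}
\]
\end{Prop}

\begin{proof}
The set $M$ of vectors with support $I$ is open and dense in $W(r,H)\setminus0$, and $M\times A^*$ is saturated. All points of $M$ have the same stabiliser $S$, whose annihilator is $H(I)$. In the three cases, $H(I)$ is isomorphic to $\Z$, $\R$ and $\R\times\Z$, so $A/S$ is isomorphic to $\T$, $\R$ and $\R\times\T$, respectively.

The group $A/S$ acts freely on $M$. The action is also proper. Indeed, $A_r/S$ is compact, and if $r=\R_{>0}\,\mu\neq0$, then $|a\cdot x|$ tends to $\infty$ or $0$ as $\mu(a)\to\pm\infty$, uniformly for $x$ in compact subsets of $M$. In particular, the orbits are closed in $M$. Therefore,
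\[
q(M\times A^*)\cong(M/A)\times(A^*/H(I))
\]
is a manifold of dimension $\dim M-\dim A/S+k-\dim H(I)$.
\end{proof}

For $r\neq0$, the union of $Q(r,H)$ and $Q(-r,H)$ is determined by the closures of points.

\begin{Prop}\label{prop:Q}
Let $(r,H)$ be admissible and $r\neq0$. A point $p=[x,\xi]\in P\setminus C$ belongs to $Q(r,H)\cup Q(-r,H)$ if and only if $\overline{\{p\}}\cap C$ is non-empty and contained in a coset of $H$. In this case,
\[
\overline{Ax}=Ax\cup\{0\}\quad\text{and}\quad\overline{\{p\}}=\{p\}\cup(\xi+H(x))\ .
\]
\end{Prop}

\begin{proof}
By \eqref{eq:closure}, the condition means that $0\in\overline{Ax}$ and $H(x)\subset H$. The second property implies that $\mu_j\in H^\circ$ for all $j\in\supp x$. Given this, the first holds if and only if these $\mu_j$ all lie in $r$ or all lie in $-r$. This proves the equivalence.

If the condition holds, then $A_r/S_x$ is compact. Choose $b\in A\setminus A_r$ such that $\mu_j(b)>0$ for all $j\in\supp x$. Then $Ax$ is swept out by the compact set $A_rx$ under the flow of $b$. This flow carries $A_rx$ to $0$ in negative time and to infinity in positive time. Hence $\overline{Ax}=Ax\cup\{0\}$, and the last formula follows from \eqref{eq:closure}.
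\end{proof}

\section{LIMIT SETS, LINEARISATION AND INDEX}

\subsection{Limit Sets and Characters}

A Morita equivalence need not respect the dimensions of representations, so our first task is to find the set $C$ from the topology of $P$.

\begin{Lem}\label{lem:closed}
Let $[x,\xi]$ and $[y,\eta]$ be closed points. If $x_n\to x$ and $a_n\cdot x_n\to y$, where $a_n\in A$, then $\overline{Ax}=\overline{Ay}$.
\end{Lem}

\begin{proof}
Let $I=\supp x$. We claim that
\begin{equation}\label{eq:balanced}
\sum_{j\in I}c_j\mu_j=0\quad\text{for suitable }c_j>0\ .
\end{equation}
Otherwise, by Stiemke's theorem of the alternative \cite{stiemke}, there is an $a\in A$ such that the numbers $\mu_j(a)$, $j\in I$, are non-positive and not all zero. A subsequence of $(na\cdot x)$ then converges to a vector $z$ whose support is a proper subset of $I$. Thus $[z,\xi]$ is a second point in the closure of $[x,\xi]$, a contradiction.

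For $j\in I$, the convergence of $a_n\cdot x_n$ shows that $\mu_j(a_n)$ is bounded above. By \eqref{eq:balanced}, it is also bounded below. Hence $I\subset\supp y$, and by symmetry, $I=\supp y$. The operators $a_n$ are uniformly bounded on $\bigoplus_{j\in I}W_j$, so $a_n\cdot x\to y$. Therefore $y\in\overline{Ax}$, and by symmetry, $x\in\overline{Ay}$.
\end{proof}

We call a non-empty set $F$ of closed points of $P$ a \emph{limit set} if some sequence converges to every point of $F$ and has no other closed cluster point.

\begin{Prop}\label{prop:limit}
Let $(p_n)$ be a sequence of points with constant support $I$, converging to a closed point $[x,\xi]$. Then $I\supset\supp x$, and $(p_n)$ has the limit set
\[
F=\{[x,\xi+\zeta]\mid\zeta\in H(I)\}\ .
\]
The limit sets which meet $C$ are exactly the cosets of the groups in $\cH$. A closed point lies in exactly $\#\cH$ limit sets if it belongs to $C$, and in fewer otherwise.
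\end{Prop}

\begin{proof}
Write $p_n=[x_n,\xi_n]$ with $(x_n,\xi_n)\to(x,\xi)$. Clearly, $I\supset\supp x$. For $\zeta\in H(I)$, we have $p_n=[x_n,\xi_n+\zeta]\to[x,\xi+\zeta]$. This point is closed, being a translate of a closed point.

Conversely, let a subsequence converge to the closed point $[y,\eta]$. Along this subsequence, $p_n=[y_n,\eta_n]$ with $(y_n,\eta_n)\to(y,\eta)$. Since $\eta_n-\xi_n\in H(I)$, we have $\eta-\xi\in H(I)$. Since $y_n\in\overline{Ax_n}$, there are $a_n\in A$ such that $a_n\cdot x_n\to y$. By Lemma~\ref{lem:closed}, $[y,\eta]=[x,\eta]\in F$.

Every sequence has a subsequence with constant support, so all limit sets through $[x,\xi]$ are of the above form. If $x=0$, then every $I$ occurs, as one sees from the sequence $[z/n,\xi]$ with $\supp z=I$. If $x\neq0$, then $H(I)=0$ cannot occur. The remaining assertions follow.
\end{proof}

\begin{Prop}\label{prop:cosets}
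Any homeomorphism $\Phi:P\to P'$ restricts to a homeomorphism $\phi:A^*=C\to C'=A'^*$. In particular, $k=k'$. There is an isomorphism of ordered sets $\cH\to\cH':H\mapsto H^\phi$ such that
\[
\phi(\xi+H)=\phi(\xi)+H^\phi\quad\text{for all }\xi\in A^*\,,\ H\in\cH\ .
\]
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:limit}, $C$ is the set of closed points which lie in the largest number of limit sets. Hence $\Phi(C)=C'$, and $k=k'$ by invariance of domain.

Fix $H\in\cH$. For each $\xi$, there is a unique $K\in\cH'$ such that $\phi(\xi+H)=\phi(\xi)+K$. For a given $K$, this equation says that
\[
\phi(\xi+\zeta)-\phi(\xi)\in K\quad\text{and}\quad\phi^{-1}(\phi(\xi)+\zeta')-\xi\in H
\]
for all $\zeta\in H$ and $\zeta'\in K$, which is a closed condition on $\xi$. The connected space $A^*$ is thus partitioned into finitely many closed sets, so $K$ does not depend on $\xi$. The map $H\mapsto K$ preserves inclusions, and its inverse is obtained from $\Phi^{-1}$.
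\end{proof}

\subsection{Linearisation}

The map $\phi$ need not be affine. The following Lemma allows us to replace it by a linear map. The function $F$ in its proof is the convolution of $f$ with a box spline, and the formula for its derivatives is the basic identity for such splines \cite{boxsplines}.

\begin{Lem}\label{lem:average}
Let $f:E\to E'$ be a continuous map of finite-dimensional real vector spaces, and let $w_1,\dotsc,w_m\in E$. There is a linear map $L:E\to E'$ such that for every $i$, the vector $Lw_i$ lies in the convex hull of the set
\[
\{f(\xi+w_i)-f(\xi)\mid\xi\in E\}\ .
\]
\end{Lem}

\begin{proof}
Enlarging the list, we may assume that the $w_i$ span $E$. Let
\[
F(\xi)=\int_{[0,1]^m}f\Bigl(\xi+\sum\nolimits_lt_lw_l\Bigr)\,dt\ .
\]
The derivative of $F$ in the direction $w_i$ exists, and equals
\[
\int_{[0,1]^{m-1}}\Bigl(f\bigl(\xi+w_i+\textstyle\sum_{l\neq i}t_lw_l\bigr)-f\bigl(\xi+\sum_{l\neq i}t_lw_l\bigr)\Bigr)\,dt\ .
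\]
This is continuous in $\xi$, so $F$ is of class $C^1$. Take $L=dF(0)$.
\end{proof}

\begin{Prop}\label{prop:linear}
Let $\phi$ be as in Proposition~\ref{prop:cosets}. A group $H\in\cH$ is elementary if and only if $H^\phi$ is. There is a linear isomorphism $L:A^*\to A'^*$ with the following properties, for every admissible pair $(r,H)$.
\begin{enumerate}
\item[(a)] $L(H)=H^\phi$.
\item[(b)] If $r\neq0$, then $\phi$ maps each line parallel to $r$ onto a line parallel to $Lr$, and carries the orientation given by $r$ to the one given by $Lr$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $H\in\cH$ and $K=H^\phi$. Passing to connected components, we see that $\phi(\xi+H^\circ)=\phi(\xi)+K^\circ$ for all $\xi$. In particular, $\dim H=\dim K$. For $\zeta\in H$, the class $\tau(\zeta)$ of $\phi(\xi+\zeta)-\phi(\xi)$ in the discrete group $K/K^\circ$ depends continuously on $\xi$, so it is independent of $\xi$. It follows that $\tau$ is additive. Since $\zeta\mapsto\phi(\zeta)-\phi(0)$ is a homeomorphism of $H$ onto $K$, the map $\tau$ induces an isomorphism $H/H^\circ\cong K/K^\circ$. This proves the first assertion.

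Now let $H$ be elementary. Write $H=\R u+\Z v$, where $u=0$ if $H$ is discrete, and $v=0$ if $H$ is connected. Then $K=\R u'+\Z v'$, where $u'$ spans $K^\circ$ and $v'$ represents $\tau(v)$. If $u\neq0$, then $\phi(\xi+u)-\phi(\xi)$ is a non-zero multiple of $u'$ which varies continuously with $\xi$. Changing the sign of $u'$ if necessary, we obtain in all cases
\[
\phi(\xi+u)-\phi(\xi)\in\R_{>0}\,u'\quad\text{and}\quad\phi(\xi+v)-\phi(\xi)\in v'+\R u'\quad\text{for all }\xi\ .
\]
The sets on the right are convex. Apply Lemma~\ref{lem:average} to $\phi$ and the vectors $u,v$ belonging to all elementary $H\in\cH$. We obtain a single linear map $L$ such that $Lu\in\R_{>0}\,u'$ and $Lv\in v'+\R u'$ for each of these groups. This gives (a). It also gives (b), because a homeomorphism of lines is monotone.

Let $R\subset A^*$ and $R'\subset A'^*$ be the linear spans of the elementary groups in $\cH$ and $\cH'$. By (a), $L(R)=R'$. The same argument for $\phi^{-1}$ yields a linear map of $R'$ onto $R$. Hence $L$ restricts to an isomorphism $R\to R'$. Since $k=k'$, we may redefine $L$ on a complement of $R$ to make it invertible.
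\end{proof}

\subsection{The Index as an Orientation}

An orientation of a line $\ell$ determines a generator of $K_1(C_0(\ell))$, namely the class of a unitary function with winding number one. If $\ell\subset A^*$ is parallel to the ray $r\neq0$, we write $\beta_r$ for the generator given by $r$. Thus $\beta_{-r}=-\beta_r$. We identify the $K_0$ group of an algebra of compact operators with $\Z$ by means of the rank. Let $\varepsilon=\pm1$ be the image of the positively oriented generator under the index map of $(*)$.

\begin{Prop}\label{prop:index}
Let $(r,H)$ be admissible, $r\neq0$, and $p\in Q(r,H)$. Let $\ell$ be a connected component of $\overline{\{p\}}\cap C$. Then there is an extension
\[
0\longrightarrow\K\longrightarrow B(\{p\}\cup\ell)\longrightarrow C_0(\ell)\longrightarrow0\ ,
\]
and its index map sends $\beta_r$ to $\varepsilon$.
\end{Prop}

\begin{proof}
Let $r=\R_{>0}\,\mu$. The dual action preserves the orientations of lines and the rank. We may therefore assume that $p=[x,0]$ and $\ell=\R\mu$. By Proposition~\ref{prop:Q}, the set $\{p\}\cup\ell$ is open in $\overline{\{p\}}=\{p\}\cup H(x)$.

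Let $Y=Ax\cup\{0\}$ and $\Gamma=A/S_x$. The quotient $D=C_0(Y)\rtimes\Gamma$ of $B$ contains the ideal $C_0(\Gamma)\rtimes\Gamma\cong\K$, which corresponds to $p$. Dividing by this ideal leaves $C^*(\Gamma)=C_0(H(x))$. Thus $D=B(\overline{\{p\}})$, and the extension exists.

The subgroup $T=A_r/S_x$ of $\Gamma$ is compact, and $\Gamma=T\times\R$, where the second coordinate is $\mu$. Let $e$ be the projection in the multiplier algebra of $D$ obtained by integrating over $T$. Since $e(C_0(Y)\rtimes T)e\cong C_0(Y/T)$ and $e$ is invariant under $\R$, we have
\[
eDe\cong C_0(Y/T)\rtimes\R\ .
\]
The map $a\cdot x\mapsto\mu(a)$, $0\mapsto-\infty$, identifies $Y/T$ with $[-\infty,\infty)$, and the action of $\R$ with translation. Hence $eDe$ is the middle term of $(*)$.

A character in $H(x)$ is non-zero on $e$ if and only if it is trivial on $T$, that is, if it belongs to $\ell$. So $eDe\subset B(\{p\}\cup\ell)$, and this inclusion is a morphism from $(*)$ to the extension in question. On the ideals, it is the embedding of a corner, which preserves the rank. On the quotients, it is the isomorphism $C_0(\R)\cong C_0(\ell)$ given by $s\mapsto s\mu$. The assertion follows from the naturality of the index map.
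\end{proof}

\section{PROOF OF THE MAIN THEOREM}

\subsection{Construction of Isomorphisms}

An equivariant homeomorphism induces an isomorphism of crossed products, so (iii) implies (i). Trivially, (i) implies (ii).

\begin{Prop}\label{prop:conjugacy}
Condition \textup{(iv)} implies condition \textup{(iii)}.
\end{Prop}

\begin{proof}
Identify $A$ and $A'$ as in (iv). It suffices to find an $A$-equivariant homeomorphism $W_r\to W'_r$ for every ray $r$, and to take the product. By polar decomposition, there is an $A_r$-equivariant linear isometry $U:W_r\to W'_r$. For $r=0$, this is all we need.

Let $r=\R_{>0}\,\mu\neq0$, and choose $b\in A$ with $\mu(b)=1$. For $x\in W_r\setminus0$, the function $t\mapsto|tb\cdot x|$ increases strictly from $0$ to $\infty$. Hence $(t,z)\mapsto tb\cdot z$ is a homeomorphism from the product of $\R$ and the unit sphere onto $W_r\setminus0$. The same holds for $W'_r$. Put
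\[
h(tb\cdot z)=tb\cdot Uz\quad\text{for }|z|=1\ ,\qquad h(0)=0\ .
\]
This map is equivariant for $A=A_r\oplus\R b$. It is continuous at $0$, as is its inverse, because in both spaces $tb\cdot z\to0$ if and only if $t\to-\infty$.
\end{proof}

\subsection{Recovery of the Weights}

Assume (ii). The algebras $B$ and $B'$ are separable, so by \cite{bgr}, there is an isomorphism $\theta:B\otimes\K\to B'\otimes\K$. It induces a homeomorphism $\Phi:P\to P'$, and compatible isomorphisms
\[
B(Y)\otimes\K\cong B'(\Phi(Y))\otimes\K\quad\text{for all locally closed }Y\subset P\ .
\]
Let $\phi$ and $L$ be given by Propositions~\ref{prop:cosets} and~\ref{prop:linear}. Then $(r,H)\mapsto(Lr,LH)$ is a bijection between the admissible pairs for $G$ and those for $G'$.

\begin{Prop}\label{prop:mult}
For every admissible pair $(r,H)$, we have
\[
\dim W(r,H)=\dim W'(Lr,LH)\ .
\]
\end{Prop}

\begin{proof}
First, let $r\neq0$. By Propositions~\ref{prop:Q} and~\ref{prop:cosets}, $\Phi$ maps $Q(r,H)\cup Q(-r,H)$ onto $Q'(Lr,LH)\cup Q'(-Lr,LH)$. Let $p\in Q(r,H)$, and let $r'=\pm Lr$ be the ray for which $\Phi(p)\in Q'(r',LH)$. Choose a component $\ell$ of $\overline{\{p\}}\cap C$, and put $\ell'=\phi(\ell)$.

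The map $\theta$ induces an isomorphism between the stabilised extensions which Proposition~\ref{prop:index} attaches to $(p,\ell)$ and $(\Phi(p),\ell')$. On the ideals, it preserves the rank. On the quotients, it is an isomorphism $C_0(\ell,\K)\to C_0(\ell',\K)$ covering $\phi$. As such, it is the composite of the map induced by $\phi$ and a continuous family of automorphisms of $\K$ indexed by $\ell$. This family is homotopic to a constant one, so it acts trivially on $K$-theory. By Proposition~\ref{prop:linear}~(b), $\beta_r$ is therefore mapped to $\beta_{Lr}$. Thus $\beta_{Lr}$ has the index $\varepsilon$, and so does $\beta_{r'}$. It follows that $r'=Lr$. The same applies to $-r$, and we conclude that
\[
\Phi(Q(r,H))=Q'(Lr,LH)\ .
\]

If these sets are empty, then both dimensions vanish. Otherwise, observe that $H(I(r,H))$ is connected if and only if $\overline{\{p\}}\cap C$ is connected for every $p\in Q(r,H)$. Hence, the number $\delta$ in Proposition~\ref{prop:dim} is the same for both groups. Two dense open subsets of a non-empty space intersect, so the claim follows from invariance of domain.

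Now let $r=0$. Since $H\in\cH$ is discrete and non-zero, $I(0,H)$ is not empty, and
\[
Z=C\cup Q(0,H)=\{[x,\xi]\mid H(x)\subset H\}\ .
\]
Define $Z'$ in the same way for the group $LH=H^\phi$. We claim that $Z$ and $\Phi^{-1}(Z')$ agree in a neighbourhood of $[0,0]$. If not, there is a sequence $p_n\to[0,0]$ each of whose terms lies in exactly one of these two sets. We may assume that the $p_n$ have constant support $I$, and the $\Phi(p_n)$ constant support $I'$. By Proposition~\ref{prop:limit}, the two sequences have the limit sets $H(I)$ and $\phi(0)+H'(I')$, so $H'(I')=H(I)^\phi$. Then $H(I)\subset H$ if and only if $H'(I')\subset H^\phi$. This says that $p_n\in Z$ if and only if $\Phi(p_n)\in Z'$, a contradiction.

The point $[0,0]$ lies in the closure of $Q(0,H)$, and $\Phi(C)=C'$. Hence $\Phi$ maps a non-empty open subset of $Q(0,H)$ onto an open subset of $Q'(0,LH)$. Again, Proposition~\ref{prop:dim} and invariance of domain give the assertion.
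\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Identify $A$ and $A'$ by means of the transpose of $L$. The two groups then have the same admissible pairs. Fix a ray $r$, and let $\cH_r$ be the finite set of those $H$ for which $(r,H)$ is admissible. It contains $H_j$ whenever $\mu_j\in r$. For $H\in\cH_r$, let $m(H)$ be the sum of the numbers $\dim W_j$ for which $\mu_j\in r$ and $H_j=H$. Define $m'(H)$ likewise. By Proposition~\ref{prop:mult},
\[
\sum_{K\in\cH_r,\ K\subset H}m(K)=\dim W(r,H)=\dim W'(r,H)=\sum_{K\in\cH_r,\ K\subset H}m'(K)
\]
for all $H\in\cH_r$. Induction along the inclusion order gives $m=m'$.

Let $\mu_j\in r$. If $H_j$ is connected, then $A_r$ acts trivially on $W_j$. Otherwise, $W_j$ is a plane on which $a\in A_r$ acts as the rotation through $2\pi\nu_j(a)$. In this case, $\pm\nu_j$ represent the two generators of $H_j/H_j^\circ$, and $H_j^\circ$ vanishes on $A_r$, so $H_j$ determines the $A_r$-module $W_j$. Thus $m$ determines the $A_r$-module $W_r$. This proves (iv).
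\end{proof}

\begin{Rem}\label{rem:jordan}
Complete reducibility may be weakened. For any linear action of $A$, let $W_r$ be the sum of the generalised weight spaces whose weights have real part in $r$. Assume only that for every $r$, the image of $A_r$ in $\mathrm{GL}(W_r)$ is relatively compact. For $r\neq0$, choose $b$ as in the proof of Proposition~\ref{prop:conjugacy}, and an $A_r$-invariant Euclidean norm on $W_r$. Then
\[
\|x\|^2=\int_{-\infty}^0|tb\cdot x|^2\,dt
\]
defines an $A_r$-invariant Euclidean norm which increases strictly from $0$ to $\infty$ along the flow of $b$. By that proof, the action on $W_r$ is topologically conjugate to the one in which $A_r$ acts as before and $tb$ acts as the scalar $e^t$. So the Main Theorem holds, as stated, for these actions too.
\end{Rem}

\subsection{Moduli and Rigidity}

The group $G$ is exponential if and only if $\nu_j\in\R\mu_j$ for all $j$. In this case, $W_r=0$ for $r=0$, and every $A_r$ acts trivially on $W_r$.

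\begin{Cor}
For the exponential groups in our class, the function $r\mapsto\dim W_r$, taken up to linear isomorphisms of $A^*$, is a complete invariant of $C^*(G)$. In particular, the groups $\R^4\rtimes\R^2$ whose weights on $W$ are
\[
e_1\ ,\quad e_1+e_2\ ,\quad e_1+te_2\ ,\quad e_2\qquad(t>1)
\]
have pairwise Morita inequivalent C$^*$-algebras.
\end{Cor}

\begin{proof}
The first statement is condition (iv). A linear map which matches two of the given configurations of rays preserves or exchanges the extreme rays through $e_1$ and $e_2$. It acts on slopes by $s\mapsto cs$ or $s\mapsto c/s$, where $c>0$. Both maps preserve the ratio $t$ of the larger to the smaller slope of the two middle rays.
\end{proof}

At the opposite extreme, nothing is lost in passing to the C$^*$-algebra.

\begin{Cor}
Suppose that $A$ acts orthogonally on $V$. If $G'$ is any group in our class such that $C^*(G')$ is Morita equivalent to $C^*(G)$, then $G'\cong G$.
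\end{Cor}

\begin{proof}
We have $W_r=0$ for all $r\neq0$. By (iv), the same is true of $W'$, and $W\cong W'$ as $A$-modules.
\end{proof}

This applies in particular to the Mautner groups and their analogues of higher rank, which are not of type~I. Finally, the use of the index map cannot be avoided.

\begin{Cor}
There are two groups of dimension six in our class, both of type~I, whose unitary duals are homeomorphic and whose C$^*$-algebras are not Morita equivalent.
\end{Cor}

\begin{proof}
Let $A=\R^2$ act on $W=\R\oplus\R\oplus\C$ in the two ways
\[
(s,t)\cdot(x,y,z)=\bigl(e^sx,\,e^{\pm t}y,\,e^{2\pi i(s+t)}z\bigr)\ .
\]
The rays of the real weights pass through $e_1$ and $\pm e_2$, and the rotation has the weight $e_1+e_2$. The line $\R(e_1+e_2)$ meets the interior of the cone spanned by the two rays for the upper sign only. So (iv) fails.

For either sign, an orbit is determined by $\operatorname{sgn}x$, $\operatorname{sgn}y$, $|z|$ and, if $xyz\neq0$, by the angle
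\[
\vartheta=\arg z-2\pi(\log|x|\pm\log|y|)\ .
\]
The orbits are locally closed, so the groups are of type~I and their unitary duals are the spaces $P$. The subgroups $H(I)$ do not depend on the sign. Hence, the above parameters, together with the class of $\xi$, identify the two duals as sets.

A sequence $[(x_n,y_n,z_n),\xi_n]$ with constant support $I$ converges to $[(x,y,z),\xi]$ if and only if the following conditions hold.
\begin{itemize}
\item If $x\neq0$, then $\operatorname{sgn}x_n=\operatorname{sgn}x$ for large $n$, and likewise for $y$.
\item $|z_n|\to|z|$, and $\xi_n\to\xi$ in $A^*/H(I)$.
\item If $xyz\neq0$, then $\vartheta_n\to\vartheta$.
\end{itemize}
Necessity is seen by lifting the sequence. For sufficiency, choose $s$ and $t$ so as to move $x_n$ and $y_n$ to their limits where these are non-zero, and to make them small otherwise. If $xy=0$, then one of $s,t$ may still vary over a half-line, and serves to adjust the argument of $z_n$. If $xy\neq0$, then either $z=0$, or the last condition gives the convergence of the argument.

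The criterion is the same for both signs. Every sequence splits into finitely many parts of constant support, and both spaces are first countable. So the two topologies coincide.
\end{proof}

\end{document}
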